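\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spectral gap and cutoff for the level quotients\\ of the Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
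For a permutation group generated by transpositions, the random walk on the group and the walk of a single point have the same spectral gap. We prove the same identity for the permutation groups induced by the first Grigorchuk group on the levels of the binary tree. It holds at every level for the standard generators, and at all sufficiently deep levels for any fixed finite generating set. For the standard generators we also prove cutoff in total variation and find the limit profile.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the spectral gap and the mixing time of simple random walk on the finite groups $G_n$ through which the first Grigorchuk group acts on the levels of the binary tree.

To explain the problem, let a finite group with a symmetric generating set act transitively on a set $V$. Multiplying random generators gives a Markov chain on the group. Following one point gives a much smaller chain on $V$. Eigenfunctions of the small chain lift to the large one, so
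\begin{equation}\label{trivial}
 \text{gap of the walk on the group}\ \le\ \text{gap of the walk on }V.
\end{equation}
It is natural to ask when equality holds. Aldous conjectured that it does whenever the generators are transpositions, and this was proved in 2010 by Caputo, Liggett and Richthammer \cite{CLR}. For generators which move many points at once, the inequality can be strict.

The group $G=\langle a,b,c,d\rangle$ introduced by Grigorchuk \cite{Gri} has generators of this second kind. It acts on the set $V_n$ of binary words of length $n$ through a group $G_n$ of order $2^{5\cdot 2^{n-3}+2}$, for $n\ge3$. In 2000, Bartholdi and Grigorchuk \cite{BG} computed the spectrum of the walk on $V_n$. Its gap is
\begin{equation}\label{lambda}
 \lambda_n=\frac{3-\sqrt{5+4\cos(2\pi/2^n)}}{4}
 =\frac{\pi^2}{3}\,4^{-n}\bigl(1+O(4^{-n})\bigr).
\end{equation}

Much less has been known about the walk on $G_n$ itself. To our knowledge, even the exponential order of its gap has remained undetermined. Lower bounds follow from diameter estimates, such as those of Bradford \cite{Bra}, through the general inequality $\text{gap}\ge c/\text{diam}^2$ (see \cite{DSC}). This route cannot give more than a multiple of $6^{-n}$, because Bartholdi's bound on the growth of $G$ \cite{Bar} forces $\text{diam}^2\ge c\,6^n$. Recent work of Hermon, Huang and Salez \cite{HH,HHS} reduces the gap and mixing time of many walks on nilpotent groups to those of the abelianization. That reduction is unavailable for the $2$-groups $G_n$, whose abelianizations have order at most $8$.

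Our first result (Theorem \ref{gap-thm}) is that equality holds in (\ref{trivial}) for every $n$: the gap on $G_n$ is $\lambda_n$, with multiplicity exactly $2^{n-1}$. Our second (Theorem \ref{cutoff-thm}) describes the total variation distance $d_n(t)$ from the uniform distribution. For every real $s$,
\begin{equation}\label{profile}
 d_n\left(\frac{\frac12(n-1)\log 2+s}{\lambda_n}\right)
 \longrightarrow \erf\left(\frac{e^{-s}}{2\sqrt2}\right).
\end{equation}
Thus there is cutoff at time $\frac{3\log2}{2\pi^2}\,n4^n$, with a window of order $4^n$. The profile is the one found for the hypercube by Diaconis, Graham and Morrison \cite{DGM}. In Section \ref{general-sec} we treat an arbitrary symmetric, finitely supported, generating measure on $G$. We prove equality in (\ref{trivial}) for all large $n$, and cutoff in $L^2$. We do not prove the matching total variation lower bound in that generality.

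The exact gap comes from a comparison of projections along Lys\"enok's substitution \cite{Lys}. For cutoff, we show that the motions in the two halves of the tree decouple at low energy, with an error which is summable over the levels. This is a quantitative counterpart of Shalom's splitting theorem for the reduced cohomology of a product \cite{Sha}. The idea of studying a walk on a self-similar group through the walks it induces on subtrees goes back to \cite{BV,Kai}.

\section{Definition of the walk and its angles}

The group $G$ acts on finite binary words. The generator $a$ changes the first letter. An automorphism which fixes the first letter is written $(g_0,g_1)$, where $g_i$ is its action on the subtree below $i$. The other generators are defined recursively by
\[
 b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
All four are involutions, and $B=\{1,b,c,d\}$ is a subgroup. Let $\St(n)$ be the kernel of the action on $V_n$, so that $G_n=G/\St(n)$.

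The subgroup $H=\St(1)$ has index $2$ and is generated by $B$ and $aBa$. We regard it also as a subgroup of $G\times G$. Conjugation by $a$ exchanges the two coordinates. In the same way, $H_n=H/\St(n)$ is a subgroup both of $G_n$ and of
\[
 \Gamma_n=G_{n-1}\times G_{n-1}.
\]

\begin{notation}
A finite group carries its uniform probability measure, which defines $\inner{\cdot}{\cdot}$ and $\norm{\cdot}$. It acts on functions by $(xf)(z)=f(zx)$. In the group algebra $\R[G]$, put
\[
 \Delta=1-\tfrac14(a+b+c+d),\qquad p=\tfrac12(1+a),\qquad q=\tfrac14(1+b+c+d).
\]
We write $\norm{\nabla f}^2=\inner{\Delta f}{f}$. On $\Gamma_n$ we use the same notation with $\Delta$ replaced by
\[
 \Delta_\times=\tfrac14(\Delta\otimes1+1\otimes\Delta).
\]
Constants denoted $C$ do not depend on $n$.
\end{notation}

Let $I\subset\R[G]$ be the ideal of elements whose coefficients sum to zero. Telescoping along words gives
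\begin{equation}\label{telescope}
 \norm{xf}\le C_x\norm{\nabla f},\qquad x\in I,
\end{equation}
and likewise for $G\times G$.

We run the walk in continuous time, with semigroup $e^{-t\Delta}$, starting at the identity. Its density on $G_n$ at time $t$ is denoted $h_{n,t}$, so that $d_n(t)=\frac12\norm{h_{n,t}-1}_{L^1}$. The \textbf{spectral gap} is the least nonzero eigenvalue of $\Delta$.

The elements $p,q$ are self-adjoint projections, and $\Delta=\frac12(1-p)+(1-q)$. Direct expansion shows that $S=(p-q)^2$ commutes with $p$ and $q$, and that
\begin{equation}\label{S}
 S=3\Delta-2\Delta^2,\qquad pqp=p(1-S),\qquad qpq=q(1-S),\qquad qaq=q(1-2S).
\end{equation}

\begin{definition}
The \textbf{angles} of a finite-dimensional unitary representation of $G$ are the numbers $\theta\in[0,\pi]$ for which $\cos\theta$ is an eigenvalue of $qaq$ on $\ran q$, counted with multiplicity. We put $\theta_n=2\pi/2^n$.
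\end{definition}

\begin{lemma}\label{angles}
In any such representation the spectrum of $\Delta$ lies in $[0,\frac32]$. Counting multiplicities, the eigenvalues less than $1$ are the numbers
\[
 \ell(\theta)=\tfrac14\bigl(3-\sqrt{5+4\cos\theta}\bigr),
\]
where $\theta$ runs over the angles. The nonzero singular values of $pq$ are the numbers $\cos(\theta/2)$ with $\theta<\pi$. The angle $0$ corresponds to invariant vectors.
\end{lemma}

\begin{proof}
Two orthogonal projections split the space into invariant lines and planes, and on each plane they project onto lines meeting at an angle $\theta/2\in(0,\pi/2)$; see \cite{Hal}. On such a plane $qaq=(\cos\theta)q$, while $\Delta$ has trace $\frac32$ and determinant $\frac12\sin^2(\theta/2)$. Its eigenvalues are $\ell(\theta)<\frac12$ and $\frac32-\ell(\theta)$. On an invariant line, $(p,q)$ is $(1,1)$, $(0,1)$, $(1,0)$ or $(0,0)$, and $\Delta$ is $0$, $\frac12$, $1$ or $\frac32$ respectively. The first two cases give the angles $0$ and $\pi$.
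\end{proof}

Note that $\ell$ is increasing, $\ell(\theta)=\theta^2/12+O(\theta^4)$, and $\lambda_n=\ell(\theta_n)$.

\section{Facts about the group}

We shall use the following standard facts; see \cite[Chapter VIII]{dlH} and \cite{BGS}.

\begin{fact}
The group $G$ is a torsion group and acts transitively on each $V_n$. The subgroup $\langle a,d\rangle$ is dihedral of order $8$.
\end{fact}

\begin{fact}[Lys\"enok \cite{Lys}]
The substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$, $d\mapsto c$ extends to a homomorphism $\iota:G\to H$.
\end{fact}

\begin{fact}\label{branch}
The normal closure $K$ of $(ab)^2$ contains both $\St(3)$ and $K\times K$.
\end{fact}

Let $N$ be the normal closure of $b$ in $G$, so that $K\subset N$. We use the same letter for its image in $G_n$.

\begin{lemma}\label{structure}
We have $[G:N]=8$, $\iota(N)=1\times N$ and $[G\times G:H]=8$. Both coordinate projections $H\to G$ are onto, and their kernels are $1\times N$ and $N\times1$. For $n\ge4$, the map $\iota$ induces a homomorphism $G_{n-1}\to H_n$, and the same statements hold with $G,H$ replaced by $G_{n-1},H_n$.
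\end{lemma}

\begin{proof}
Checking on generators gives $\iota(g)=(\eta(g),g)$, where the homomorphism $\eta$ sends $a,b,c,d$ to $d,1,a,a$. Its image has order $8$ and its kernel contains $N$. Since $G/N$ is generated by $a$ and $d$, the kernel equals $N$. Hence $\iota(N)=1\times N$, and conjugation by $a$ shows that $N\times1\subset H$. The group $H$ is generated by $\iota(G)$ and $ada=(b,1)$, so $H=(N\times1)\iota(G)$. This and the symmetry between the coordinates prove the statements about $H$. They pass to the quotients because $\St(n-1)\subset N$ for $n\ge4$.
\end{proof}

When we regard $q$ and $aqa$ as elements of $\R[H]\subset\R[G]\otimes\R[G]$, we call them $P$ and $P'$. The recursion for $b,c,d$ gives
\begin{equation}\label{PP}
 P=p\otimes q+(1-p)\otimes r,\qquad P'=q\otimes p+r\otimes(1-p),
 \qquad r=\tfrac14(1+b-c-d).
\end{equation}

If $\rho$ is a representation of $H$, then $\Ind\rho$ is the representation of $G$ on two copies of its space in which $h\in H$ acts as $\rho(h)\oplus\rho(aha)$ and $a$ exchanges the copies.

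\begin{lemma}\label{induced}
The angles of $\Ind\rho$ less than $\pi/2$ are, with multiplicity, the arccosines of the nonzero singular values of $\rho(PP')$. If $\rho$ is obtained from a representation $\rho'$ of $G$ through a coordinate projection, they are the halves of the angles of $\rho'$ less than $\pi$.
\end{lemma}

\begin{proof}
On $\ran q=\ran P\oplus\ran P'$, the operator $qaq$ is off-diagonal, with entries $PP'$ and $P'P$. Its positive eigenvalues are therefore the nonzero singular values of $PP'$. A coordinate projection sends $P,P'$ to $p,q$ in some order, so the second statement follows from Lemma \ref{angles}.
\end{proof}

\section{Examples}

We compute the angles in two cases. The first supplies the eigenvalue $\lambda_n$, and the second starts an induction.

\subsection{Functions on a level}\label{level-sec}

Let $W_n\subset\ell^2(V_n)$ consist of the functions which change sign when the last letter is changed. It is a faithful representation of $G_n$ of dimension $2^{n-1}$. For $n\ge2$ it is induced from $W_{n-1}$ composed with a coordinate projection.

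The representation $W_n$ is irreducible over $\mathbb C$. Indeed, by induction the two coordinate projections give irreducible representations of $H$. They are inequivalent, as one sees from the action of $c=(a,d)$ if $n=2$, and of $d=(1,b)$ if $n\ge3$. Mackey's criterion then applies.

The only angle of $W_1$ is $\pi$. For $W_2$ the range of $q$ is a line on which $qaq=0$, so the only angle is $\pi/2$. By Lemma \ref{induced}, $\theta_n$ is an angle of $W_n$ for every $n$. Consequently $\lambda_n$ is an eigenvalue on $\ell^2(G_n)$ of multiplicity at least $2^{n-1}$.

\subsection{The first three quotients}\label{small-sec}

The regular representation of $G_1$ has angles $0,\pi$. The group $G_2$ is dihedral of order $8$, with $d=1$ and $c=b$. Here $qaq$ is simple random walk on a cycle of length four, and the angles are $0,\pi/2,\pi/2,\pi$.

The group $H_3$ contains $(a,1)$, $(b,1)$, $(1,a)$ and $(1,b)$, so it is all of $G_2\times G_2$. Since $r=0$ in $\R[G_2]$, formula (\ref{PP}) gives $PP'=pq\otimes qp$. The largest singular value below $1$ is $\cos(\pi/4)$, with multiplicity four. Hence, for $n\le3$, the least positive angle of $\ell^2(G_n)$ is $\theta_n$, with multiplicity $2^{n-1}$.

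\section{Properties of functions of low energy}

For $n\ge4$ the terms containing $r$ in (\ref{PP}) couple the two coordinates. In this section we show that they have little effect on small eigenvalues. We assume $n\ge4$, take all functions to be real, and compare functions on $G_n$ and $\Gamma_n$ on their common subgroup $H_n$.

\begin{notation}
We write $(f,g)_H$ for the average of $fg$ over $H_n$, and $\norm f_H^2=(f,f)_H$. Thus $\norm f_H\le\sqrt8\norm f$. Fix representatives $t_i$, including $1$, for the cosets $Ht_i$ in $G$, and likewise in $G\times G$. If $X,Y\in\{G_n,\Gamma_n\}$ and $f$ is a function on $X$, define $f^Y$ on $Y$ by $f^Y(ht_i)=f(h)$, $h\in H_n$. The distribution of $f^Y$ on $Y$ is that of $f$ on $H_n$.
\end{notation}

\begin{lemma}\label{extension}
We have $\norm{f-f^X}\le C\norm{\nabla f}$ and $\norm{\nabla f^Y}\le C\norm{\nabla f}$. In particular,
\[
 \bigl|\norm f_H-\norm f\bigr|\le C\norm{\nabla f}.
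\]
\end{lemma}

\begin{proof}
For the first inequality apply (\ref{telescope}) to each $t_i-1$. For the second, if $s$ is a generator, write $t_is=h't_j$ with $h'\in H$, and apply (\ref{telescope}) to $h'-1$. Only finitely many $h'$ occur, and they do not depend on $n$.
\end{proof}

The next lemma says that the gradient of an almost harmonic function has almost no correlation with a slowly varying function, even on a single coset of $N$.

\begin{lemma}\label{resonance}
For each $x\in I$ there is a constant $C_x$ such that, for all $m\ge3$, all functions $f,g$ on $G_m$ and all cosets $\omega$ of $N$,
\begin{equation}\label{resonance-eq}
 |\inner{xf}{1_\omega g}|\le C_x\bigl(\norm{\Delta f}\norm g+\norm{\nabla f}\norm{\nabla g}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error bounded as in (\ref{resonance-eq}), with a constant depending only on the elements of $G$ involved. For $y\in G$ put $F_y(\omega)=\inner{(y-1)f}{1_\omega g}$. It suffices to prove $F_y\approx0$. A change of variables gives
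\[
 F_{yy'}(\omega)-F_y(\omega)=\inner{(y'-1)f}{1_{\omega y}\,(y^{-1}g)},
\]
and so, by (\ref{telescope}),
\begin{equation}\label{cocycle}
 F_{yy'}(\omega)\approx F_y(\omega)+F_{y'}(\omega y).
\end{equation}
If $y$ is a conjugate of $b$, then $y^2=1$ and $\omega y=\omega$, so $F_y\approx0$. These conjugates generate $N$. Hence $F_y\approx F_{y'}$ whenever $yN=y'N$.

Let $F$ be the average of $F_{y'}$ over a fixed set of representatives of $G/N$. Averaging (\ref{cocycle}) over these representatives gives
\[
 F_y(\omega)\approx F(\omega)-F(\omega y).
\]
Now average over $y\in\{a,b,c,d\}$. The left side becomes $-\inner{\Delta f}{1_\omega g}\approx0$, so $\Delta F\approx0$ on $G/N$. This is a fixed finite group, on which the kernel of $\Delta$ consists of the constants. Therefore $F(\omega)-F(\omega y)\approx0$ for every $y$.
\end{proof}

For $0<\Lambda\le1$, let $\mathcal U_\Lambda\subset\ell^2(G_n)$ and $\mathcal W_\Lambda\subset\ell^2(\Gamma_n)$ be the spectral subspaces of $\Delta$ and $\Delta_\times$ for $[0,\Lambda]$. Define $A:\mathcal U_\Lambda\to\mathcal W_\Lambda$ by
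\[
 \inner{Au}{w}=(u,w)_H,\qquad u\in\mathcal U_\Lambda,\quad w\in\mathcal W_\Lambda.
\]

\begin{proposition}[Decoupling]\label{decoupling}
The operator $A$ has the following properties.
\begin{enumerate}
\item[(a)] $\norm A\le1+C\Lambda^{1/2}$.
\item[(b)] $\norm{Au}\ge\norm u-C\Lambda^{-1/2}\norm{\nabla u}$ and $\norm{A^*w}\ge\norm w-C\Lambda^{-1/2}\norm{\nabla w}$.
\item[(c)] $\norm{A\Delta-\Delta_\times A}\le C\Lambda^{3/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{extension} and the Cauchy--Schwarz inequality.

For (b), put $\tilde u=u^{\Gamma_n}$ and let $w$ be its projection onto $\mathcal W_\Lambda$. Then $\norm w\le\norm u_H$, and
\[
 \norm{\tilde u-w}\le\Lambda^{-1/2}\norm{\nabla\tilde u}\le C\Lambda^{-1/2}\norm{\nabla u}.
\]
Since $\tilde u=u$ on $H_n$,
\[
 \norm{Au}\norm u_H\ge(u,w)_H\ge\norm u_H\bigl(\norm u_H-C\Lambda^{-1/2}\norm{\nabla u}\bigr).
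\]
Lemma \ref{extension} gives the first inequality. The second is proved in the same way.

For (c), take unit vectors $u\in\mathcal U_\Lambda$ and $w\in\mathcal W_\Lambda$. Put $Q=p\otimes q$, $S_0=S\otimes1$ and $S_1=1\otimes S$. Both $1-p$ and $r$ belong to $I$. Thus (\ref{S}) and (\ref{PP}) give $PQ=Q$ and
\[
 PP'PQ=Q(1-S_0)(1-S_1)+Z
\]
for a fixed element $Z\in I\otimes I$. In $\R[G]$, on the other hand, $PP'P=(qaq)^2=P(1-2S)^2$. Restriction to $H_n$ commutes with $P$ and $P'$, which are self-adjoint for $(\cdot,\cdot)_H$. Computing $(PP'PQw,u)_H$ in the two ways, we find
\begin{equation}\label{two-ways}
 \bigl(Q(1-S_0)(1-S_1)w,u\bigr)_H+(Zw,u)_H=\bigl(Qw,(1-2S)^2u\bigr)_H.
\end{equation}
The terms $(Qw,u)_H$ cancel. The operators $S,S_0,S_1$ preserve the relevant spectral subspaces and have norm $O(\Lambda)$ there. Also $1-Q$ has norm $O(\Lambda^{1/2})$ on $\mathcal W_\Lambda$, by (\ref{telescope}). Using $S=3\Delta-2\Delta^2$, we obtain
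\[
 12(\Delta_\times w,u)_H-12(w,\Delta u)_H=(Zw,u)_H+O(\Lambda^{3/2}).
\]

It remains to estimate $((x\otimes y)w,u)_H=8\inner{(x\otimes y)w}{1_{H_n}\tilde u}$ for fixed $x,y\in I$. When the second coordinate is fixed, $1_{H_n}$ is the indicator of a coset of $N$ in the first. Apply Lemma \ref{resonance} in the first coordinate, and Cauchy--Schwarz in the second. With $\Delta_0=\Delta\otimes1$, which commutes with $1\otimes y$, the result is at most
\[
 C\Bigl(\norm{(1\otimes y)\Delta_0w}\,\norm{\tilde u}
 +\norm{(1\otimes y)\Delta_0^{1/2}w}\,\norm{\nabla\tilde u}\Bigr)
 \le C\bigl(\Lambda^{3/2}+\Lambda\cdot\Lambda^{1/2}\bigr).\qedhere
\]
\end{proof}

Let $0=\alpha_0<\alpha_1\le\cdots$ be the eigenvalues of $\Delta$ on $G_n$, and $0=\beta_0<\beta_1\le\cdots$ those of $\Delta_\times$ on $\Gamma_n$.

\begin{corollary}\label{eigen-compare}
There is $\lambda_*>0$, independent of $n$, with the following property. If $0<\lambda\le\lambda_*$ and $\Lambda=\lambda^{3/4}$, then $A$ is injective on $\mathcal U_\lambda$, and
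\[
 \norm{\Delta_\times Au}\le\lambda(1+C\lambda^{1/8})\norm{Au},\qquad u\in\mathcal U_\lambda.
\]
In particular, $\beta_i\le\alpha_i(1+C\alpha_i^{1/8})$ whenever $\alpha_i\le\lambda_*$.
\end{corollary}

\begin{proof}
For a unit vector $u\in\mathcal U_\lambda$, Proposition \ref{decoupling} gives $\norm{Au}\ge1-C\lambda^{1/8}$ and $\norm{\Delta_\times Au}\le\lambda+C\lambda^{9/8}$. The last statement follows from the min-max principle.
\end{proof}

\section{The spectral gap}

We can now prove the first of our main results.

\begin{theorem}\label{gap-thm}
For every $n\ge1$, the spectral gap of simple random walk on $G_n$ is $\lambda_n$, and equals the gap of the walk on $V_n$. Its multiplicity is $2^{n-1}$. It occurs once in $W_n$ and in no other irreducible representation of $G_n$.
\end{theorem}

\begin{proof}
By Section \ref{level-sec}, it suffices to show that $\ell^2(G_n)$ has no angle in $(0,\theta_n)$, and that $\theta_n$ has multiplicity at most $2^{n-1}$. Section \ref{small-sec} does this for $n\le3$. Let $n\ge4$ and assume the result for $n-1$.

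The representation $\ell^2(G_n)$ is induced from $\ell^2(H_n)$. Let $\mathcal S_0,\mathcal S_1\subset\ell^2(H_n)$ consist of the functions of the first coordinate alone and of the second coordinate alone, and put
\[
 \mathcal K=(\mathcal S_0+\mathcal S_1)^\perp.
\]
Each $\mathcal S_i$ is the regular representation of $G_{n-1}$ composed with a coordinate projection. By Lemma \ref{induced}, $\Ind(\mathcal S_0+\mathcal S_1)$ has no angle in $(0,\theta_n)$, and $\theta_n$ occurs in it at most $2\cdot2^{n-2}$ times. So we need only prove that $\norm{PP'}<\kappa$ on $\mathcal K$, where $\kappa=\cos\theta_n$.

By Lemma \ref{structure}, no nonzero vector of $\mathcal K$ is fixed by $1\times N=\iota(N)$. Hence $G_{n-1}$ acts on $\mathcal K$ through $\iota$ without invariant vectors. Now
\[
 \iota(q)=P,\qquad \iota(p)=E':=\tfrac12(1+aca).
\]
The induction hypothesis and Lemma \ref{angles} give $\norm{E'P}\le\cos(\theta_{n-1}/2)=\kappa$ on $\mathcal K$. Exchanging the coordinates gives $\norm{EP'}\le\kappa$, where $E=\frac12(1+c)$. Since $P'=P'E'$, we conclude that $\norm{P'P}\le\kappa$.

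Suppose that equality holds. Then there are unit vectors $u\in\ran P$ and $v\in\ran P'$ in $\mathcal K$ with $P'u=\kappa v$ and $Pv=\kappa u$. As
\[
 \norm{E'u}\le\kappa=\norm{P'E'u},
\]
we have $E'u=P'u=\kappa v$. Similarly $Ev=\kappa u$, while $Eu=u$ and $E'v=v$. Therefore $c$ and $aca$ preserve the real plane spanned by $u,v$, and act on it as reflections in two lines at angle $\theta_n$. Their product is a rotation through $2\theta_n$, which has order $2^{n-1}\ge8$. But $c\cdot aca=(ad,da)$ has order $4$. This contradiction completes the induction.
\end{proof}

The gap is also uniformly separated from the rest of the spectrum.

\begin{proposition}\label{isolation}
There is $\gamma>1$ such that, for every $n$, each eigenvalue of $\Delta$ on $G_n$ which exceeds $\lambda_n$ is at least $\gamma\lambda_n$.
\end{proposition}

\begin{proof}
Suppose that $u\in\Ind\mathcal K$ is an eigenfunction with eigenvalue $\lambda\le\ell(5\theta_n/4)$. The restriction of $u$ to $H_n$ lies in $\mathcal K$. So, in Corollary \ref{eigen-compare}, $Au$ is orthogonal to every element of $\mathcal W_\Lambda$ which depends on one coordinate only. It is therefore a combination of products of two nonconstant eigenfunctions. For large $n$ it follows that
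\[
 \lambda(1+C\lambda^{1/8})\ge\tfrac12\lambda_{n-1}=(2+o(1))\lambda_n.
\]
This is impossible, since $\ell(5\theta_n/4)=(25/16+o(1))\lambda_n$.

Thus, for large $n$, every angle of $\ell^2(G_n)$ up to $5\theta_n/4$ is half an angle of $\ell^2(G_{n-1})$. If $\gamma_n\theta_n$ is the least angle exceeding $\theta_n$, then $\gamma_n\ge\min(\gamma_{n-1},5/4)$ for large $n$. Hence $\gamma_n$ is bounded away from $1$, and Lemma \ref{angles} gives the result.
\end{proof}

\section{Cutoff}

The plan is to bound the heat kernel in $L^2$, factor it approximately into two independent copies, and apply the central limit theorem. Put
\[
 z_n(\tau)=\sum_{i\ge1}e^{-\tau\alpha_i/\lambda_n},
 \qquad\text{so that}\qquad \norm{h_{n,t}-1}^2=z_n(2\lambda_nt).
\]

\begin{proposition}\label{trace}
Uniformly for $n/2\le\tau\le n$, as $n\to\infty$,
\[
 \log\bigl(1+z_n(\tau)\bigr)\le(1+o(1))\,2^{n-1}e^{-\tau}.
\]
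\end{proposition}

\begin{proof}
Apply Corollary \ref{eigen-compare} to the eigenvalues $\alpha_i\le2^{-n/2}$, and recall that $\lambda_{n-1}/(4\lambda_n)=1+O(4^{-n})$. There are at most $|G_n|\le2^{2^n}$ other eigenvalues, and for each of them $\alpha_i/\lambda_n\ge2^{3n/2}/C$. Hence there are numbers $\delta_n=C2^{-n/16}$ such that, for all $n$ beyond some $n_0$ and all $\tau\ge1$,
\begin{equation}\label{recursion}
 1+z_n(\tau)\le\bigl(1+z_{n-1}((1-\delta_n)\tau)\bigr)^2+e^{-2^n\tau}.
\end{equation}
We may assume $\delta_n\le\frac12$ for $n>n_0$.

We first deduce a crude bound. By Theorem \ref{gap-thm}, $z_n(\tau+2)\le e^{-2}z_n(\tau)$. So if $z_{n-1}(\tau)\le1$, then (\ref{recursion}) gives $z_n\bigl((\tau+2)/(1-\delta_n)\bigr)\le1$. Since $\sum\delta_n<\infty$, there is a constant $M$ with $z_n(Mn)\le1$ for all $n$.

Now let $n/2\le\tau\le n$, put $m=\lceil\sqrt n\rceil$, and set
\[
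 \tau'=\tau\prod_{k=m+1}^n(1-\delta_k)=\tau-o(1).
\]
Theorem \ref{gap-thm}, Proposition \ref{isolation} and the crude bound give
\[
 z_m(\tau')\le2^{m-1}e^{-\tau'}+e^{-\gamma(\tau'-Mm)}=(1+o(1))\,2^{m-1}e^{-\tau}.
\]
Take logarithms in (\ref{recursion}) and iterate from $n$ down to $m$. This yields
\[
 \log\bigl(1+z_n(\tau)\bigr)\le2^{n-m}z_m(\tau')+\sum_{k=m+1}^n2^{n-k}e^{-2^k\tau'}.
\]
The last sum is $o(2^ne^{-\tau})$.
\end{proof}

\begin{notation}
Let $\sigma_n(t)=2^{(n-1)/2}e^{-\lambda_nt}$. Let $Y_n(t)$ be the value of $h_{n,t}$ at a uniformly random element of $G_n$.
\end{notation}

If $\sigma_n(t_n)\to\sigma\in(0,\infty)$, then $\sigma_{n-1}(t_n/4)\to\sigma/\sqrt2$, by (\ref{lambda}).

\begin{proposition}[Factorization]\label{factor}
Suppose that $\sigma_n(t_n)\to\sigma\in(0,\infty)$. If $Y_{n-1}(t_n/4)$ converges in law to $Y$ along a subsequence, then along that subsequence $Y_n(t_n)$ converges in law to the product of two independent copies of $Y$.
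\end{proposition}

\begin{proof}
Write $t=t_n$, $h=h_{n,t}$ and $k=h_{n-1,t/4}\otimes h_{n-1,t/4}$. Thus $k$ is the heat kernel of $\Delta_\times$ at time $t$. Proposition \ref{trace}, applied at levels $n$ and $n-1$, gives
\begin{equation}\label{weights}
 \sum_ie^{\alpha_i/\lambda_n}e^{-2t\alpha_i}\le C,\qquad
 \sum_je^{\beta_j/\lambda_n}e^{-2t\beta_j}\le C.
\end{equation}
In particular $\norm{\nabla h}$ and $\norm{\nabla k}$ tend to zero. By Lemma \ref{extension}, restricting $h$ and $k$ to $H_n$ does not affect the limits of their distributions. So it is enough to prove that $\norm{h-k}_H\to0$.

Take $\Lambda=n\lambda_n$, and let $h',k'$ be the projections of $h,k$ onto $\mathcal U_\Lambda,\mathcal W_\Lambda$. By (\ref{weights}), $\norm{h-h'}$ and $\norm{k-k'}$ tend to zero. Choose orthonormal eigenbases $(u_i)$, $(w_j)$ of these two spaces, and put $A_{ij}=(u_i,w_j)_H$. We have
\[
 h'(x^{-1}y)=\sum_ie^{-t\alpha_i}u_i(x)u_i(y),
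\]
and a similar formula for $k'$. Averaging their product over $x,y\in H_n$ gives
\[
 (h',k')_H=\sum_{i,j}A_{ij}^2\,e^{-t\alpha_i}e^{-t\beta_j}.
\]
Proposition \ref{decoupling}(b) shows that $\sum_jA_{ij}^2\ge1-C(\alpha_i/\Lambda)^{1/2}$. Together with (\ref{weights}) and Lemma \ref{extension}, this gives
\[
 \norm{h'}_H^2=\norm{h'}^2+o(1)\le\sum_{i,j}A_{ij}^2\,e^{-2t\alpha_i}+o(1),
\]
and likewise for $k'$. Therefore
\begin{align*}
 \norm{h'-k'}_H^2
 &\le\sum_{i,j}A_{ij}^2\bigl(e^{-t\alpha_i}-e^{-t\beta_j}\bigr)^2+o(1)\\
 &\le t^2\sum_{i,j}A_{ij}^2(\alpha_i-\beta_j)^2\bigl(e^{-2t\alpha_i}+e^{-2t\beta_j}\bigr)+o(1).
\end{align*}
By Proposition \ref{decoupling}(c), each row and each column of the matrix $A_{ij}(\alpha_i-\beta_j)$ has squared norm at most $C\Lambda^3$. The last expression is thus at most $Ct^2\Lambda^3+o(1)$, and $t^2\Lambda^3=O(n^54^{-n})$.
\end{proof}

Let $\varphi\in W_n$ be a real eigenvector for $\lambda_n$, of norm one for the counting measure on $V_n$. Define a function on $G_n$ by
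\[
 \Phi_n(g)=2^{(n-1)/2}\sum_{v\in V_n}\varphi(g^{-1}v)\varphi(v).
\]
By Theorem \ref{gap-thm} and the Schur orthogonality relations, $\Phi_n$ has mean zero and norm one, and the component of $h_{n,t}$ in the eigenspace of $\lambda_n$ is $\sigma_n(t)\Phi_n$.

\begin{lemma}\label{fourth}
The fourth moment of $\Phi_n$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
The graph of the action on $V_n$ is connected and has $2^n$ vertices. Cauchy--Schwarz along a simple path bounds the oscillation of $\varphi$ by $C(2^n\lambda_n)^{1/2}$. Since $\varphi$ has sum zero, $\norm\varphi_\infty^2\le C2^{-n}$.

The element $(ab)^4\in K$ fixes $V_2$ and acts on the four subtrees below it as $ad,da,da,ad$. It therefore changes the last letter of each word in $V_3$. By Fact \ref{branch}, for each $v\in V_{n-3}$ the group $G_n$ contains the permutation which changes the last letter of the eight words below $v$ and fixes the other words.

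Multiply a uniform element of $G_n$ on the left by an independent uniform product of these permutations. The result is still uniform. Conditionally on the original element, the sum defining $\Phi_n$ consists of $2^{n-3}$ terms with independent signs, each of size at most $C2^{-n}$. Its fourth moment is at most $3(2^{n-3}C^24^{-n})^2=O(4^{-n})$, as required.
\end{proof}

\begin{theorem}\label{cutoff-thm}
If $\lambda_nt_n-\frac12(n-1)\log2\to s\in\R$, then
\[
 d_n(t_n)\longrightarrow\erf\left(\frac{e^{-s}}{2\sqrt2}\right).
\]
In particular, simple random walk on $G_n$ has total variation cutoff at time $\frac{3\log2}{2\pi^2}\,n4^n$, with a window of order $4^n$.
\end{theorem}

\begin{proof}
Put $\sigma=e^{-s}$. For each fixed $k\ge0$ we have $\sigma_{n-k}(4^{-k}t_n)\to2^{-k/2}\sigma$. The variables $Y_{n-k}(4^{-k}t_n)$ are bounded in $L^2$, by Proposition \ref{trace}. From any subsequence we can therefore extract a further one along which, for every $k$, the pair $(Y_{n-k}(4^{-k}t_n),\Phi_{n-k})$, evaluated at the same random element, converges in law to some $(Y^{(k)},\Phi^{(k)})$. Write
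\[
 Y^{(k)}=1+X^{(k)},\qquad X^{(k)}=2^{-k/2}\sigma\,\Phi^{(k)}+R^{(k)}.
\]
Both $\Phi^{(k)}$ and $R^{(k)}$ have mean zero. By Lemma \ref{fourth}, $\Phi^{(k)}$ has variance one and a fourth moment bounded independently of $k$. Orthogonality of eigenspaces, Proposition \ref{trace} and Fatou's lemma give
\[
 \mathbb E\bigl(R^{(k)}\bigr)^2\le e^{2^{-k}\sigma^2}-1-2^{-k}\sigma^2=O(4^{-k}).
\]
Hence the variables $2^k(X^{(k)})^2$ are uniformly integrable, and their means tend to $\sigma^2$.

By Proposition \ref{factor}, $Y^{(0)}$ has the law of $\prod_{i=1}^{2^k}(1+X_i)$, where the $X_i$ are independent copies of $X^{(k)}$. Let $k\to\infty$. Lindeberg's theorem shows that $\sum X_i$ converges in law to $\sigma\zeta$, with $\zeta$ standard normal. Uniform integrability also gives $\sum X_i^2\to\sigma^2$ and $\max|X_i|\to0$ in probability. Taking logarithms, we see that $Y^{(0)}$ has the law of $e^{\sigma\zeta-\sigma^2/2}$.

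This limit does not depend on the subsequence. As $Y_n(t_n)$ is bounded in $L^2$,
\[
 d_n(t_n)=\tfrac12\mathbb E|Y_n(t_n)-1|\longrightarrow
 \tfrac12\mathbb E\bigl|e^{\sigma\zeta-\sigma^2/2}-1\bigr|.
\]
The right side is the total variation distance between normal laws of variance one with means $0$ and $\sigma$. It equals $\erf(\sigma/(2\sqrt2))$.
\end{proof}

The theorem also holds in discrete time. Indeed, for integer $t=t_n$, replacing $e^{-t\alpha_i}$ by $(1-\alpha_i)^t$ changes the density by $o(1)$ in $L^2$. For $\alpha_i\le n\lambda_n$ the relative change is $O(tn^2\lambda_n^2)$. The eigenvalues in $(n\lambda_n,1]$ contribute $o(1)$, by (\ref{weights}). The remaining ones satisfy $|1-\alpha_i|\le\frac12$, and $|G_n|4^{-t}\to0$.

\section{An application to other generating sets}\label{general-sec}

Let $\mu$ be a symmetric probability measure on $G$ whose support is finite and generates $G$, and put $\Delta_\mu=1-\sum_s\mu(s)s$. Let $\nu$ be the uniform measure on $\{a,b,c,d\}$, so that $\Delta_\nu=\Delta$. The usual comparison argument \cite{DSC} shows that $\Delta_\mu$ and $\Delta$ are bounded by constant multiples of each other. At the bottom of the spectrum we shall need the two constants to agree.

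If $G$ acts by affine isometries on a Hilbert space $\mathcal A$, put
\[
 \mathcal E_\mu(\xi)=\tfrac12\sum_s\mu(s)\norm{s\xi-\xi}^2,\qquad
 e_\mu(\mathcal A)=\inf_{\xi\in\mathcal A}\mathcal E_\mu(\xi).
\]

\begin{proposition}\label{proportional}
There is $c_\mu\in(0,\infty)$ such that $e_\mu(\mathcal A)=c_\mu e_\nu(\mathcal A)$ for every such action.
\end{proposition}

The proof is in Appendix \ref{affine-app}. We pass from affine actions to eigenvalues by the limiting construction of harmonic cocycles, which is due to Mok, Korevaar--Schoen and Shalom; see \cite{Sha}.

\begin{lemma}\label{general-compare}
For each $\epsilon>0$ there is $\delta>0$ with the following property. In any finite-dimensional unitary representation of $G$, let $\alpha_i$ and $\alpha_i^\mu$ be the eigenvalues of $\Delta$ and $\Delta_\mu$ in increasing order. If $\min(\alpha_i,\alpha_i^\mu)\le\delta$, then
\[
 (1-\epsilon)c_\mu\alpha_i\le\alpha_i^\mu\le(1+\epsilon)c_\mu\alpha_i.
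\]
\end{lemma}

\begin{proof}
Put $L=1-\Delta/2$. This is an average of group elements, so it acts in every affine action. The expansion
\[
 \mathcal E_\nu(\xi+\eta)=\mathcal E_\nu(\xi)+2\operatorname{Re}\inner{\Delta\xi}{\eta}+\inner{\Delta\eta}{\eta},
\]
in which $\Delta$ acts on $\eta$ through the linear part, shows that $L$ does not increase $\mathcal E_\nu$. For two points $\xi,\xi'$ it follows that
\[
 \mathcal E_\nu(L^j\xi)^{1/2}\le\mathcal E_\nu(\xi')^{1/2}+\norm{\Delta^{1/2}L^j(\xi-\xi')}.
\]
The last term tends to zero, by the spectral theorem. So $\mathcal E_\nu(L^j\xi)$ decreases to $e_\nu(\mathcal A)$.

We claim that for each $\epsilon'>0$ there is $j$ such that, in every unitary representation,
\begin{equation}\label{smoothing}
 \mathcal E_\nu(L^j\xi)\le(c_\mu^{-1}+\epsilon')\,\mathcal E_\mu(\xi)
\end{equation}
for all $\xi$ in the spectral subspace of $\Delta_\mu$ for $[0,1/j]$. Otherwise choose a counterexample $\xi_j$ for each $j$, normalized by $\mathcal E_\mu(\xi_j)=1$. The cocycles $g\mapsto g\xi_j-\xi_j$ are bounded for each fixed $g$. Their ultralimit defines an affine action $\mathcal A$ whose origin $o$ has $\mathcal E_\mu(o)=1$. Since $\norm{\Delta_\mu\xi_j}^2\le1/j$, the origin is a critical point of the convex function $\mathcal E_\mu$. Thus $e_\mu(\mathcal A)=1$. By monotonicity, $\mathcal E_\nu(L^io)\ge c_\mu^{-1}+\epsilon'$ for every $i$. Hence $e_\nu(\mathcal A)\ge c_\mu^{-1}+\epsilon'$, contrary to Proposition \ref{proportional}.

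Now $\norm{L^j\xi-\xi}\le C_j\mathcal E_\mu(\xi)^{1/2}$. Thus (\ref{smoothing}) and the min-max principle give the lower bound for $\alpha_i^\mu$ when it is small enough. Exchanging $\mu$ and $\nu$ gives the upper bound when $\alpha_i$ is small enough. By the usual comparison, if one of these eigenvalues is small then so is the other.
\end{proof}

\begin{theorem}\label{general-thm}
Let $\lambda_n(\mu)$ be the spectral gap of the $\mu$-walk on $G_n$. Then
\[
 \lambda_n(\mu)\sim c_\mu\frac{\pi^2}{3}\,4^{-n}.
\]
For all sufficiently large $n$, it has multiplicity $2^{n-1}$ and equals the gap of the $\mu$-walk on $V_n$. Moreover, if $T_n=n\log2/(2\lambda_n(\mu))$ and $0<\epsilon<1$, then the $L^2$ distance of the continuous-time walk from equilibrium tends to $\infty$ at time $(1-\epsilon)T_n$, and to $0$ at time $(1+\epsilon)T_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{general-compare}, the least eigenvalue of $\Delta_\mu$ in $W_n$ is $(c_\mu+o(1))\lambda_n$. It occurs at least $2^{n-1}$ times in $\ell^2(G_n)$. Fix $1<\gamma'<\gamma$. The same lemma, with Theorem \ref{gap-thm} and Proposition \ref{isolation}, shows that for large $n$ there are exactly $2^{n-1}$ eigenvalues of $\Delta_\mu$ on $G_n$ in $(0,\gamma'c_\mu\lambda_n)$. They must all be copies of this one. Since $W_n\subset\ell^2(V_n)$, the statements about the gap follow.

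The squared $L^2$ distance at time $t$ is $\sum_{i\ge1}e^{-2t\alpha_i^\mu}$. At time $(1-\epsilon)T_n$ the gap alone contributes $2^{\epsilon n-1}$. At time $(1+\epsilon)T_n$, choose $\delta$ by Lemma \ref{general-compare}, with $\epsilon/8$ in place of $\epsilon$. For large $n$, the eigenvalues up to $\delta$ contribute at most $z_n\bigl((1+\epsilon/4)n\log2\bigr)$, which tends to zero by Proposition \ref{trace}. The others contribute at most $|G_n|e^{-2\delta T_n}$, which also tends to zero.
\end{proof}

\appendix

\section{Affine actions}\label{affine-app}

Here we prove Proposition \ref{proportional}. Call an affine isometric action \textbf{null} if it has almost fixed points. For $G$ this means that $e_\mu=0$, a condition which does not depend on $\mu$. We use the following consequence of \cite[Theorem 3.1]{Sha}.

\begin{theorem}[Shalom]\label{shalom}
Let a product of two finitely generated groups act by affine isometries on a Hilbert space. If neither factor has a nonzero invariant vector in the linear part, then the action is null.
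\end{theorem}

For a word $v$ and $g\in G$, define the section $g|_v\in G$ by $g(vw)=g(v)\,g|_v(w)$. An action $\mathcal A$ of $G$ gives an action on $\mathcal A^{V_k}$ by
\[
 (gf)(gv)=g|_v\,f(v).
\]
This construction respects products and takes null actions to null actions. Applying it with $k$ and then with $k'$ amounts to applying it with $k+k'$.

\begin{lemma}\label{split}
For every action $\mathcal A$ and every $k$, there is an action $\mathcal A_k$ such that $\mathcal A$ is the product of $\mathcal A_k^{V_k}$ and a null action.
\end{lemma}

\begin{proof}
It suffices to take $k=1$. In the linear part, the projections onto the vectors fixed by $N\times1$ and by $1\times N$ commute. They split the space into four $H$-invariant summands, and the affine action of $H$ splits accordingly.

The summand with no vectors fixed by either factor is $G$-invariant. On it, the action of $N\times N$ is null by Theorem \ref{shalom}. Averaging over coset representatives shows that the action of $G$ is null too. The summand fixed by both factors is also $G$-invariant. There $N\times N$ acts by translations, hence trivially, since it is a torsion group. So $G$ acts through a finite group and has a fixed point.

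The two remaining summands are exchanged by $a$. On the one whose vectors are fixed by $N\times1$, that subgroup again acts by translations, hence trivially. By Lemma \ref{structure}, $H$ acts there through its second coordinate. Call the resulting action of $G$ $\mathcal A_1$. Using $a$ to identify the two summands turns their product into $\mathcal A_1^{V_1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proportional}]
On $V_k$ the element $a$ has no fixed points. The group $B$ fixes $v_0=1^{k-1}0$ and $v_1=1^k$, and its other orbits have size two. By transitivity, the graph of the standard generators is a path from $v_0$ to $v_1$, apart from loops and multiple edges. Their only nontrivial sections are $a$, which occurs at $v_0$, and $b,c,d$, which occur at $v_1$.

Choose $R\ge1$ so that $\mu$ is supported in the ball of radius $R$, and let $k$ be large. Let $Z_i$ consist of the vertices within distance $R$ of $v_i$. If $s$ is in the support of $\mu$ and $s|_v\ne1$, then either $v,sv\in Z_0$ and $s|_v=a$, or $v,sv\in Z_1$ and $s|_v\in B$. Define the conductance
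\[
 \kappa_k(\mu)=\min\Bigl\{\tfrac12\sum_{s,v}\mu(s)|\psi(sv)-\psi(v)|^2:
 \ \psi=0\text{ on }Z_0,\ \psi=1\text{ on }Z_1\Bigr\}.
\]
Comparison with the path shows that $\kappa_k(\mu)$ is bounded above and below by positive multiples of $2^{-k}$.

Let $\mathcal B$ be any action, and let $D$ be the distance between the fixed point sets of the finite groups $\langle a\rangle$ and $B$. We claim that, uniformly in $\mathcal B$,
\begin{equation}\label{conductance}
 e_\mu(\mathcal B^{V_k})=\bigl(1+O(2^{-k/2})\bigr)\kappa_k(\mu)D^2.
\end{equation}
For the upper bound, take points $\xi_0,\xi_1$ in the two fixed point sets and a minimizer $\psi$. The configuration $(1-\psi)\xi_0+\psi\xi_1$ has energy $\kappa_k(\mu)\norm{\xi_1-\xi_0}^2$.

For the lower bound, assume $D>0$, and let $f\in\mathcal B^{V_k}$ have $\mathcal E_\mu(f)=E$. Then $\mathcal E_\nu(f)\le CE$, where constants may now depend on $\mu$. Let $\xi_0$ be the average of the $\langle a\rangle$-orbit of $f(v_0)$, and $\xi_1$ that of the $B$-orbit of $f(v_1)$. On $Z_i$ we have $\norm{f-\xi_i}\le C\sqrt E$. Take the real component of $f-\xi_0$ in the direction of $\xi_1-\xi_0$. If $D>2C\sqrt E$, truncate it to the interval $[C\sqrt E,\,D-C\sqrt E]$. The resulting function is constant on each $Z_i$, so the steps with nontrivial sections contribute nothing to its energy. On every other step its increment is at most that of $f$. Hence, in all cases,
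\[
 \sqrt E\ge\sqrt{\kappa_k(\mu)}\,\bigl(D-2C\sqrt E\bigr),
\]
which proves (\ref{conductance}).

Now apply (\ref{conductance}) to both $\mu$ and $\nu$, with $\mathcal B=\mathcal A_k$ from Lemma \ref{split}. Since $e_\mu$ is additive over products, we obtain
\[
 e_\mu(\mathcal A)=\bigl(1+O(2^{-k/2})\bigr)\frac{\kappa_k(\mu)}{\kappa_k(\nu)}\,e_\nu(\mathcal A)
\]
for every large $k$. Take $c_\mu$ to be a limit point of $\kappa_k(\mu)/\kappa_k(\nu)$. It is positive and finite, and it does not depend on $\mathcal A$.
\end{proof}

\end{document}
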